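\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\title{Heavy cycles in digraphs with bounded in-weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if every vertex of a weighted digraph has in-weight and out-weight equal to $1$, and no edge has weight above $\omega$, then the digraph contains a directed cycle of weight at least $1-100\,\omega^{1/12}$. This confirms a conjecture of Bollob\'as and Scott from 1996 asymptotically as $\omega\to0$. It also implies that, with no restriction on $\omega$, the conjecture is true up to an absolute constant factor. The previous lower bounds tended to zero as the digraph grew.
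\end{abstract}

\section{Introduction}

Large minimum degree forces a long cycle in a graph, as shown by Dirac \cite{dirac}, and Bondy and Fan \cite{bondyfan} extended this to graphs with weights on the edges. For digraphs the unweighted statement is easy, since minimum out-degree $d\ge1$ gives a directed cycle of length at least $d+1$, but its weighted analogue is false. In this paper, we show that the analogue becomes asymptotically true once the edges are light and no vertex receives too much weight.

Our digraphs are finite and non-empty, and have no loops or parallel edges. Opposite edges are allowed. All paths and cycles are directed. A \emph{weighted digraph} is a digraph $G$ with a non-negative weight $w(u,v)$ on each edge $uv$, and we put $w(u,v)=0$ if $uv\notin E(G)$. The \emph{weight} of a path or a cycle is the sum of the weights of its edges. The \emph{out-weight} of a vertex $v$ is $\sum_z w(v,z)$ and its \emph{in-weight} is $\sum_u w(u,v)$. Logarithms are natural unless a base is given.

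Bollob\'as and Scott \cite{BS} proved that a weighted digraph with all out-weights at least $1$ has a path of weight at least $1$. They also showed, by a construction found independently by Spencer, that all cycles in such a digraph on $n$ vertices may have weight $\mathcal{O}(\log\log n/\log n)$. They conjectured that this cannot happen if the weights are balanced, see also \cite[Conjecture~5.1]{KLMN}.

\begin{conjecture}[Bollob\'as, Scott \cite{BS}]\label{con:BS}
Every weighted digraph in which each vertex has in-weight $1$ and out-weight $1$ contains a cycle of weight at least $1$.
\end{conjecture}

The constant $1$ cannot be increased, even if all edges are very light. Indeed, in the complete digraph on $n$ vertices with all weights equal to $\frac1{n-1}$, a heaviest cycle has weight~$\frac n{n-1}$.

The known lower bounds use only the out-weights. Bollob\'as and Scott \cite{BS} found a cycle of weight at least $(24n)^{-1/3}$, and Li and Zhang \cite{LZ} raised this to $1/\log_2n$. Knierim, Larcher, Martinsson and Noever \cite{KLMN} obtained $\Omega(\log\log\Delta/\log\Delta)$, where $\Delta$ is the maximum degree. This is optimal when only the out-weights are constrained and, as far as we know, it is the best previous bound towards Conjecture~\ref{con:BS}. They also found a cycle of weight at least $\frac1{50e}$ when $\Delta\ge20$ and every edge has weight at most $1/(50\log\Delta)$.

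We prove a bound that depends neither on the number of vertices nor on the degrees, and that tends to the conjectured value as the edges become light. It needs only a weak upper bound on the in-weights.

\begin{theorem}\label{thm:main}
Let $G$ be a weighted digraph in which every vertex has out-weight at least $1$ and in-weight at most $W$, and every edge has weight at most $\omega$. Then $G$ contains a cycle of weight at least
\[1-100\bigl(\omega\log(eW)\bigr)^{1/12}.\]
\end{theorem}

Here necessarily $W\ge1$, as the total in-weight equals the total out-weight. The case $W=1$ is the asymptotic form of Conjecture~\ref{con:BS}.

The bound on the edge weights can be dropped at the cost of a constant factor. Let $c=200^{-12}$ and pass to a strong component that no edge leaves. This keeps the out-weights and does not increase the in-weights. Now every edge lies on a cycle, so either some cycle has weight at least $c/\log(eW)$, or all edges are lighter than this and Theorem~\ref{thm:main} gives a cycle of weight at least $\frac12$.

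\begin{corollary}\label{cor:constant}
There is an absolute constant $c>0$ such that every weighted digraph with all out-weights at least $1$ and all in-weights at most $W$ contains a cycle of weight at least $c/\log(eW)$. In particular, every digraph as in Conjecture~\ref{con:BS} contains a cycle of weight at least $c$.
\end{corollary}

The main application in \cite{KLMN} uses the weights $w(u,v)=1/d^+(u)$, where $d^+(u)$ is the out-degree of $u$. For these weights, Theorem~\ref{thm:main} replaces the constant $\frac1{50e}$ by the optimal $1-o(1)$ whenever the minimum out-degree is much larger than $\log\Delta$.

\begin{corollary}
Every digraph with minimum out-degree $d\ge1$ and maximum in-degree $\Delta$ contains a cycle $C$ with
\[\sum_{v\in V(C)}\frac1{d^+(v)}\ge1-100\left(\frac{\log(e\Delta/d)}{d}\right)^{1/12}.\]
\end{corollary}

One step of our proof resembles an idea from the work of Grzesik and Skrzypczyk \cite{GS} on antidirected paths. Instead of arguing about one end of a path, they find a large set $F$ of vertices each of which can serve as the end, and count the edges at $F$ in two ways. We use a weighted count over such a set $F$ each time we extend a path (Lemma~\ref{lem:fan}). In this form the step is also close to the derandomised random path of \cite{KLMN}, and like that argument it loses a factor $\log\Delta$. The main new ingredient is Lemma~\ref{lem:scales}, which removes the dependence on the degrees by an induction over the scales of the weights. To close the path into a cycle, we go around the classes of a partition given by the local lemma, as Alon and Linial \cite{AL} did for cycles of length divisible by a given number.

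\section{Auxiliary lemmas}

We begin with two standard probabilistic tools.

\begin{lemma}[Hoeffding \cite{hoeffding}]\label{lem:hoeffding}
Let $X$ be a sum of $s$ independent random variables with values in $[0,\theta]$. Then $\mathbb P(X\le\mathbb EX-y)\le\exp\bigl(-2y^2/(s\theta^2)\bigr)$ for every $y\ge0$.
\end{lemma}

\begin{lemma}[Lov\'asz local lemma, see \cite{AS}]\label{lem:LLL}
Consider a finite family of events, each determined by a subset of a fixed collection of independent random variables. Write $E\sim E'$ if $E\ne E'$ and their subsets intersect. If there are numbers $x_E\in[0,1)$ such that $\mathbb P(E)\le x_E\prod_{E'\sim E}(1-x_{E'})$ for every $E$, then with positive probability none of the events occurs.
\end{lemma}

It is convenient to work with matrices, which are always finite and non-negative. For a row $v$ of a matrix $a$ and a set $S$ of columns, let $a(v,S)=\sum_{z\in S}a(v,z)$. Given an integer $t\ge100$ and a real $L\ge1$, we call a matrix \emph{$(t,L)$-spread} if its entries are at most $t^{-10}/L$, its row sums are at most $1$, and its column sums are at most $e^{tL}$.

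The next lemma splits the columns so that every row is shared almost equally. It is a variant of a discrepancy theorem of Harvey \cite{harvey}, and we follow his method of grouping the entries by magnitude.

\begin{lemma}\label{lem:partition}
Let $a$ be a $(t,L)$-spread matrix with column set $Z$, and let $q\le t^3$ be a positive integer. Then $Z$ can be partitioned into classes $Z_1,\ldots,Z_q$ such that $a(v,Z_i)\ge a(v,Z)/q-t^{-4}$ for every row $v$ and every $i$.
\end{lemma}

\begin{proof}
Put $\delta=t^{-10}/L$, $\gamma=t^{-4}$ and $\Lambda=\gamma^2/(8\delta)=t^2L/8$. For a row $v$ and an integer $k\ge0$, let $\theta_k=2^{-k}\delta$ and
\[S_{v,k}=\{z\in Z:\theta_k/2<a(v,z)\le\theta_k\},\qquad
y_{v,k}=\frac\gamma4\,\theta_k|S_{v,k}|+\frac\gamma8\,2^{-k/2}.\]
Since the row sums are at most $1$, we have $\sum_k\theta_k|S_{v,k}|\le2$, and so $\sum_ky_{v,k}\le\gamma$.

Place each column in one of the $q$ classes, uniformly and independently. For each non-empty $S_{v,k}$, let $E_{v,k}$ be the event that $a(v,S_{v,k}\cap Z_i)<a(v,S_{v,k})/q-y_{v,k}$ for some $i$. It is enough to avoid all these events. By Lemma~\ref{lem:hoeffding} and the inequality $(\alpha+\beta)^2\ge\alpha^2+2\alpha\beta$,
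\[\mathbb P(E_{v,k})\le x_k\exp\bigl(-\gamma^2|S_{v,k}|/8\bigr),\qquad\text{where }x_k=q\exp\bigl(-2^{k/2}\Lambda\bigr)\le\tfrac12.\]

Assign the number $x_k$ to $E_{v,k}$. For fixed $k$, a column lies in at most $2e^{tL}/\theta_k$ of the sets $S_{v,k}$. Hence the numbers assigned to the events that depend on one column add up to at most
\[\frac{2qe^{tL}}{\delta}\sum_{k\ge0}2^k\exp\bigl(-2^{k/2}\Lambda\bigr)\le\frac{4qe^{tL}}{\delta}\,e^{-\Lambda}\le4t^{13}L\,e^{tL-t^2L/8}\le\frac{\gamma^2}{16}.\]
Here we used that each term of the series is at most half of the previous one, and that $t\ge100$. As $1-x\ge e^{-2x}$ for $0\le x\le\frac12$, the product of $1-x_{E'}$ over all $E'\sim E_{v,k}$ is at least $\exp(-\gamma^2|S_{v,k}|/8)$. Thus Lemma~\ref{lem:LLL} applies.
\end{proof}

We model the growth of a path by a game on a matrix $a$. In each round an opponent names a row $v$, possibly one named before. We must answer with a column $z$ that we have not picked before and that satisfies $a(v,z)>0$, and we \emph{gain} $a(v,z)$. We say that $a$ \emph{guarantees}~$g$ if we have a strategy that provides an answer in every round that starts with total gain less than $g$. In the application, $v$ is the current end of the path and $z$ is the new end.

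To \emph{normalise} a matrix with positive row sums is to divide each row by its sum. We will repeatedly use the following observation. If all row sums of $a$ are at least $m>0$ and the normalised matrix guarantees $g$, then the same strategy shows that $a$ guarantees $mg$.

We first solve the game when the rows and columns do not have too many non-zero entries.

\begin{lemma}\label{lem:fan}
Let $0<\eta\le\frac13$, $\Delta\ge2$ and $\delta>0$ satisfy $2\delta\log\Delta\le\eta^3$. Let $a$ be a matrix with all row sums equal to $1$, all entries at most $\delta$, and at most $\Delta$ non-zero entries in each row and in each column. Then $a$ guarantees $1-3\eta$.
\end{lemma}

\begin{proof}
Let $k=\eta^2/\delta$, so $k\ge2\eta^{-1}\log\Delta\ge1$. At any moment of the game, let $r(v)$ be the sum of row $v$ over the columns not yet picked. As long as all these sums are positive, define
\[\Psi=\Delta^2+\sum_v\bigl(r(v)^{-k}-1\bigr)\qquad\text{and}\qquad\rho=\Psi^{-1/k}.\]
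Every term of the sum is non-negative, so $r(v)\ge\rho$ for each row $v$. The initial value of $\rho$ is $\rho_0=\Delta^{-2/k}\ge e^{-\eta}\ge1-\eta$. We play so that all $r(v)$ stay positive and the total gain is always at least $(1-\eta)(\rho_0-\rho)$.

Suppose that a row $u$ is named while the gain is less than $1-3\eta$. Then $\rho>\eta$, as otherwise the gain would be at least $(1-\eta)(1-2\eta)\ge1-3\eta$. Let $F$ be the set of all legal answers. We have $a(u,F)=r(u)\ge\rho$, and in particular $F$ is not empty.

For $z\in F$ and a row $v$, the number $x=a(v,z)/r(v)$ satisfies $kx\le k\delta/\eta=\eta$. Hence $r(v)$ stays positive if $z$ is picked, and Bernoulli's inequality gives
\[(1-x)^{-k}\le\frac1{1-kx}\le1+\frac{kx}{1-\eta}.\]
Let $\Psi_z$ and $\rho_z$ be the values of $\Psi$ and $\rho$ after picking $z$. Every row $v$ satisfies $a(v,F)\le r(v)$, and $a(v,F)>0$ holds for at most $\Delta|F|\le\Delta^2$ rows. Summing over $F$, we obtain
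\[\sum_{z\in F}(\Psi_z-\Psi)\le\frac k{1-\eta}\sum_vr(v)^{-k}\,\frac{a(v,F)}{r(v)}\le\frac k{1-\eta}\sum_{v:\,a(v,F)>0}r(v)^{-k}\le\frac{k\Psi}{1-\eta}.\]
The function $\Psi\mapsto\Psi^{-1/k}$ is convex, so $\rho-\rho_z\le\frac{\rho}{k\Psi}(\Psi_z-\Psi)$. Therefore
\[\sum_{z\in F}(1-\eta)(\rho-\rho_z)\le\rho\le\sum_{z\in F}a(u,z).\]
It follows that some $z\in F$ satisfies $(1-\eta)(\rho-\rho_z)\le a(u,z)$. We answer with this $z$, which preserves the lower bound on the gain.
\end{proof}

If the entries have very different magnitudes, then bounded row and column sums give no bound on $\Delta$. The next lemma deals with this by using each class of columns first for the large entries and only afterwards for the small ones.

\begin{lemma}\label{lem:scales}
Every $(t,L)$-spread matrix with all row sums equal to $1$ guarantees $1-\frac{12}t$.
\end{lemma}

\begin{proof}
We use induction on the number of columns, for all $t\ge100$ simultaneously. A matrix with no rows needs no strategy, so let $a$ be a matrix as in the statement with at least one row.

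Put $\tau_i=t^{-10-6i}/L$ for $0\le i\le t$. For each row choose $i\in\{0,\ldots,t-1\}$ such that its entries in the interval $(\tau_{i+1},\tau_i]$ add up to at most $1/t$. Call an entry of this row \emph{heavy} if it is greater than $\tau_i$, and \emph{light} if it is at most $\tau_{i+1}$. Next choose $j\in\{0,\ldots,t-1\}$ such that the sum of its heavy entries lies in $[j/t,(j+1)/t]$. Its light entries then add up to at least $(t-j-2)/t$. We call $(i,j)$ the \emph{type} of the row. There are at most $t^2$ types.

Replace each row by two rows, one containing its heavy entries and the other its light entries, with zeros elsewhere. The new matrix is $(t,L)$-spread. By Lemma~\ref{lem:partition}, we can partition the columns into $t^3$ classes so that, for every row of type $(i,j)$ and every class,
\begin{equation}\label{eq:classes}
\begin{aligned}
&\text{the heavy entries in the class add up to at least }(j-1)t^{-4},\\
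&\text{the light entries in the class add up to at least }(t-j-3)t^{-4}.
\end{aligned}
\end{equation}

For the next three claims fix a class $Y$ and a type $(i,j)$ whose set $R$ of rows is not empty.

\begin{claim}\label{cla:heavy}
If $j\ge2$, then the matrix formed by the heavy entries in $R\times Y$ guarantees $(1-\frac3t)(j-1)t^{-4}$.
\end{claim}

\begin{proof}
By \eqref{eq:classes}, the row sums of this matrix are at least $(j-1)t^{-4}\ge t^{-4}$. After normalising, its entries are therefore at most $\delta=t^{-6}/L$. Heavy entries of $a$ are greater than $\tau_t$, so each row and each column contains at most $\Delta=e^{tL}/\tau_t$ of them. Since
\[\log\Delta=tL+(6t+10)\log t+\log L\le\tfrac12t^3L,\]
we have $2\delta\log\Delta\le t^{-3}$. The claim follows from Lemma~\ref{lem:fan} with $\eta=1/t$.
\end{proof}

\begin{claim}\label{cla:light}
If $j\le t-5$ and $Y'\subseteq Y$ satisfies $|Y\setminus Y'|\le1/\tau_i$, then the matrix formed by the light entries in $R\times Y'$ guarantees $(1-\frac6t)(t-j-4)t^{-4}$.
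\end{claim}

\begin{proof}
In any row of $R$, the light entries in $Y\setminus Y'$ add up to at most $\tau_{i+1}/\tau_i=t^{-6}$. By \eqref{eq:classes}, the row sums of our matrix are thus at least $(t-j-4)t^{-4}\ge t^{-4}$. After normalising, its entries are at most $t^4\tau_1=t^{-12}/L\le(2t)^{-10}/L$ and its column sums are at most $t^4e^{tL}\le e^{2tL}$, so it is $(2t,L)$-spread.

As $j\le t-5$, \eqref{eq:classes} also shows that every class is non-empty. Hence our matrix has fewer columns than $a$, and by induction its normalisation guarantees $1-\frac{12}{2t}$.
\end{proof}

\begin{claim}\label{cla:class}
The restriction of $a$ to $R\times Y$ guarantees $g=(1-\frac6t)(t-5)t^{-4}$.
\end{claim}

\begin{proof}
If $j\le1$, this follows from Claim~\ref{cla:light} with $Y'=Y$. If $j\ge t-4$, it follows from Claim~\ref{cla:heavy}. Otherwise, play the strategy from Claim~\ref{cla:heavy} until the gain stated there is reached. If the total gain is then still less than $g$, fewer than $1/\tau_i$ columns have been picked, because each of them gained more than $\tau_i$ and $g<1$. Continue with the strategy from Claim~\ref{cla:light} on the set $Y'$ of remaining columns. Since $(j-1)+(t-j-4)=t-5$, the two guarantees add up to at least $g$.
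\end{proof}

We now give a strategy for the whole matrix. At any moment each type holds at most one class. When the opponent names a row whose type holds no class, we give that type a class that has not been given out before. We answer each row inside the class held by its type, using Claim~\ref{cla:class}. Once the gain inside a class reaches $g$, the class is \emph{finished}: it is taken from its type and never used again.

This strategy provides an answer unless all $t^3$ classes have been given out. In that case at least $t^3-t^2$ of them are finished, so the total gain is at least
\[(t^3-t^2)g=\left(1-\frac1t\right)\left(1-\frac5t\right)\left(1-\frac6t\right)\ge1-\frac{12}t.\qedhere\]
\end{proof}

\section{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dividing the weight of each edge by the out-weight of its tail does not increase any weight, so we may assume that all out-weights equal $1$. Put $L=\log(eW)$ and $t=\lfloor(\omega L)^{-1/12}\rfloor$. Every vertex has an out-neighbour, so $G$ contains a cycle. If $t<100$, the claimed bound is negative and we are done. Hence assume that $t\ge100$.

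We have $\omega\le t^{-12}/L$ and $2tW\le e^tW^t=e^{tL}$. In particular, the matrix $w$, with rows and columns indexed by $V(G)$, is $(t,L)$-spread. By Lemma~\ref{lem:partition}, there is a partition of $V(G)$ into classes $V_0,\ldots,V_{t-1}$ such that
\begin{equation}\label{eq:share}
w(v,V_i)\ge\frac1t-\frac1{t^4}\ge\frac1{2t}
\end{equation}
for every vertex $v$ and every $i$. We read the indices of the classes modulo $t$. Let
\[h=\left(1-\frac{12}t\right)\left(\frac1t-\frac1{t^4}\right).\]

\begin{claim}\label{cla:path}
For every $i$ and every vertex $u\notin V_i$, there is a path of weight at least $h$ that starts at $u$ and has all its other vertices in $V_i$.
\end{claim}

\begin{proof}
Consider the restriction of $w$ to $V(G)\times V_i$. By \eqref{eq:share}, its normalisation has entries at most $2t\omega\le t^{-10}/L$ and column sums at most $2tW\le e^{tL}$. By Lemma~\ref{lem:scales} and \eqref{eq:share}, the restriction guarantees $h$.

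Let the opponent name $u$ in the first round, and our latest answer in each later round. The answers are distinct vertices of $V_i$, so together with $u$ they form a path, whose weight equals our gain. As $V_i$ is finite, this weight eventually reaches $h$.
\end{proof}

Let $P_0$ be a single vertex of $V_0$. For $s\ge1$, let $P_s$ be a path given by Claim~\ref{cla:path} for the class $V_s$ and the last vertex of $P_{s-1}$. The concatenation of these paths is an infinite walk. Say that the initial vertex of the walk is visited at stage $0$, and that the vertices of $P_s$ other than its first one are visited at stage $s$. The vertices visited at stage $s$ are distinct and lie in~$V_s$.

Stop the walk the first time it repeats a vertex. The part between the two visits to this vertex is a cycle $C$. The two visits occur at stages $s<s'$ with $s\equiv s'\pmod t$. Therefore $C$ contains all edges of $P_{s+1},\ldots,P_{s+t-1}$, and its weight is at least
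\[(t-1)h=\left(1-\frac1t\right)\left(1-\frac1{t^3}\right)\left(1-\frac{12}t\right)\ge1-\frac{14}t.\]
Since $t\ge\frac12(\omega L)^{-1/12}$, this is at least $1-100(\omega L)^{1/12}$, as required.
\end{proof}

\section{Concluding remarks}

We did not optimise the exponent $\frac1{12}$ or the constant in Corollary~\ref{cor:constant}. The dependence on $W$, however, is nearly optimal. The construction of Bollob\'as and Scott \cite{BS} and Spencer is a tree of depth $\ell$, directed away from the root, in which every inner vertex has $\ell^2$ children, together with edges from each leaf to all its ancestors. With $w(u,v)=1/d^+(u)$, it has $\omega=1/\ell$ and $\log W=\Theta(\ell\log\ell)$, while every cycle has weight at most $2/\ell$. Hence Corollary~\ref{cor:constant} is tight up to a factor $\mathcal O(\log\log W)$ as $W\to\infty$.

We have not proved Conjecture~\ref{con:BS} with the exact constant $1$. Doing so requires a stronger use of the in-weights, because the error term in Theorem~\ref{thm:main} cannot be removed even when $\omega\log(eW)$ is arbitrarily small. To see this, let $s\ge2$ and take a vertex $r$ and disjoint sets $A_i$, $B_i$ with $|A_i|=s$ and $|B_i|=4s^2$ for $1\le i\le4$. Add all edges from $r$ to $A_i$, from $A_i$ to $B_i$, and from $B_i$ to $A_i\cup\{r\}$, and put $w(u,v)=1/d^+(u)$. Then $\omega=\frac1{s+1}$ and all in-weights are at most $16s$. Every cycle lies in $A_i\cup B_i\cup\{r\}$ for a single $i$ and has at most $s$ vertices in $B_i$, so its weight is at most $\frac s{s+1}+\frac1{2s}<1$.

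\end{document}
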